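\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cqd}{\hfill\rule{5pt}{5pt}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[A time-periodic superlinear heat equation]{A superlinear heat equation with a time-periodic coefficient: The range of validity of the Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K58 (35B53, 35B10, 35B33)}
\keywords{Liouville theorem, periodic solutions, critical exponents, lap number, averaging}

\begin{abstract}
We determine the exponents for which $u_t=\Delta u+m(t)u^p$ has no positive time-periodic solution in $\R^N$, whatever the periodic coefficient $m$ with positive mean. This happens exactly when $(N-2)p\le N$, and the same condition is necessary and sufficient to exclude positive bounded radial entire solutions. Also, for $N\ge3$, every non-constant $m$, however close to a positive constant, gives rise to a positive periodic solution when $p$ is slightly below the Sobolev exponent. Hence the Liouville theorems of Gidas--Spruck and Quittner hold in the whole subcritical range only for constant $m$. As a consequence, positive periodic solutions of the subcritical Dirichlet problem in a ball need not be unique.
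\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the positive solutions of
\begin{equation}\label{eq}
u_t=\Delta u+m(t)u^p,\qquad x\in\R^N,\ t\in\R,
\end{equation}
where $p>1$ and $m:\R\to\R$ is H\"older continuous and $\tau$-periodic, with mean $\bar m=\frac1\tau\int_0^\tau m>0$. Unless otherwise stated, $m$ may change sign. Solutions are classical, and those defined in $\R^N\times\R$ are called {\bf entire}. The words {\bf radial} and {\bf periodic} refer to the variables $x$ and $t$, respectively. We write
$$
p_{sg}=\frac N{N-2},\qquad p_S=\frac{N+2}{N-2}
$$
for the exponents of Serrin and Sobolev, with $p_{sg}=p_S=\infty$ if $N\le2$. Along with \eqref{eq} we study the Dirichlet problem in the ball $B_R=\{|x|<R\}$,
\begin{equation}\label{dir}
\begin{split}
&u_t=\Delta u+m(t)u^p,\quad x\in B_R,\ t\in\R,\\
&u=0,\quad x\in\partial B_R,\ t\in\R.
\end{split}
\end{equation}

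Let us first recall what happens when $m$ is constant.
\begin{itemize}
\item Equation \eqref{eq} has no positive stationary solution if $p<p_S$ (Gidas and Spruck \cite{GS}). It has bounded radial ones if $p\ge p_S$.
\item If $p<p_S$, it has no positive entire solution at all. This was proved by Bidaut-V\'eron \cite{BV} for $p<N(N+2)/(N-1)^2$, by Pol\'a\v cik and Quittner \cite{PQ} for bounded radial solutions, and by Quittner \cite{Q21} in general. It implies universal estimates of blow-up and decay (see \cite{PQS,Q21}).
\item If $p<p_S$, problem \eqref{dir} has exactly one positive periodic solution. Indeed, the energy is a Lyapunov function, so periodic solutions are stationary, and the positive stationary solution is unique (see \cite{GNN}).
\end{itemize}

Much less is known when $m$ is not constant. The existence of positive periodic solutions of Dirichlet problems such as \eqref{dir}, with $m>0$, was studied by Esteban \cite{E1,E2} and later in \cite{Hu,Q04} (see also \cite{BPQ}). Those papers rest on a priori bounds and do not decide whether \eqref{eq} itself has positive solutions. Cazenave, Escobedo and Zuazua \cite{CEZ} studied the initial-boundary value problem with a rapidly oscillating coefficient. The closest Liouville theorem that we know of is due to Song and Wu \cite{SW}. It allows variable coefficients of either sign, for $p<p_{sg}$ if $N\ge4$ and $p<8/N$ if $N\le3$. However, a coefficient depending only on $t$ has to be non-decreasing there, which excludes every non-constant periodic function.

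To our knowledge it has remained open whether the Liouville theorem survives for periodic $m$. There is a good reason to expect that it does. At small scales the coefficient is frozen, at large scales it is averaged, and for $m>0$ both limit equations obey Quittner's theorem when $p<p_S$. We show that this expectation is false, and we find the exponent that takes the place of $p_S$.
\begin{itemize}
\item If $p\le p_{sg}$ then, for every $m$, equation \eqref{eq} has neither a positive periodic solution nor a positive bounded radial entire solution (Theorem \ref{nonexistence}).
\item If $p>p_{sg}$, there is a smooth $m$ for which \eqref{eq} has a positive, bounded, radial, periodic solution (Theorem \ref{sharp}).
\item If $N\ge3$, such a solution exists for \emph{every} non-constant $m$, provided that $p<p_S$ is close enough to $p_S$ (Theorem \ref{every}). This applies, for instance, to $m(t)=1+\eps\sin t$ with any $\eps\ne0$.
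\item In the last situation, if $m>0$ and $R$ is large, problem \eqref{dir} has at least two positive periodic solutions (Theorem \ref{two}).
\end{itemize}

\begin{remark}
The mechanism is the following. After a change of unknown, an oscillating coefficient acts like an autonomous nonlinearity which is subcritical for small values and supercritical for larger ones. Elliptic equations of this kind have ground states, as was found for $\Delta u+u^p+u^q=0$ by Lin and Ni \cite{LN} and by Bam\'on, Flores and del Pino \cite{BFP}. Our two existence theorems parallel the two nearly critical regimes of \cite{BFP}, although we do not use their results. The non-existence proof follows the intersection argument of \cite{PQ}, with periodic solutions of \eqref{dir} in the place of steady states.
\end{remark}

Section \ref{basic} contains the tools that we take from the literature and the construction of small periodic solutions of \eqref{dir}. Section \ref{S3} treats the case $p\le p_{sg}$. In Section \ref{S4} we introduce the change of unknown and reduce the existence of periodic solutions to a sign condition. This condition is checked for $p_{sg}<p<p_S$ in Section \ref{S5}, and for arbitrary non-constant $m$ in Section \ref{S6}. Section \ref{S7} is devoted to non-uniqueness in balls. In Section \ref{comments} we indicate what is left open.

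\section{Basic facts}\label{basic}

We write $k=p/(p-1)$, and a bar denotes the mean over a period.

\subsection{Some properties of solutions}

\begin{description}
\item[(a) Scaling] If $u$ solves \eqref{eq} and $\kappa,\lambda>0$, then $\kappa\lambda^{2/(p-1)}u(\lambda x,\lambda^2t)$ solves \eqref{eq} with the coefficient $\kappa^{1-p}m(\lambda^2t)$. Thus we may assume $\tau=\bar m=1$ when convenient.

\item[(b) Bernoulli substitution] If $u>0$ and $w=u^{1-p}$, then
\begin{equation}\label{identity}
w_t-\Delta w+k\frac{|\nabla w|^2}{w}=(1-p)u^{-p}(u_t-\Delta u).
\end{equation}
Hence \eqref{eq} is equivalent to
\begin{equation}\label{bern}
w_t=\Delta w-k\frac{|\nabla w|^2}{w}-(p-1)m(t).
\end{equation}

\item[(c) Harnack inequality] A positive bounded entire solution solves a linear equation with bounded coefficients. So, for each $\rho>0$, there is $C_\rho$ such that, for all $t$,
\begin{equation}\label{harnack}
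\sup_{B_\rho\times[t-2,t-1]}u\le C_\rho\,u(0,t),\qquad u(0,t)\le C_\rho\inf_{B_\rho}u(\cdot,t+1).
\end{equation}

\item[(d) Autonomous Liouville theorems] We use the next two results (see \cite[Theorem 8.4]{QS} and \cite{PQ}, respectively).
\end{description}

\begin{lemma}\label{known}
Let $c>0$.
\begin{itemize}
\item[(i)] If $1<p\le p_{sg}$, no positive $V\in C^2(\R^N)$ satisfies $-\Delta V\ge cV^p$.
\item[(ii)] If $1<p<p_S$, the equation $u_t=\Delta u+cu^p$ has no positive bounded radial entire solution.
\end{itemize}
\end{lemma}

\begin{description}
\item[(e) Lap number] The following lemma is due to Angenent \cite{An} on an interval and to Chen and Pol\'a\v cik \cite{CP} in the radial case.
\end{description}

\begin{lemma}\label{lap}
Let $v$ solve $v_t=\Delta v+a(x,t)v$ in $B_R\times\R$, with $a$ bounded, $v$ and $\nabla v$ continuous up to the boundary, and $v>0$ on $\partial B_R\times\R$. If $a$ and $v$ are radial, let $\ell(t)$ be the number of zeroes of $v(\cdot,t)$ for $|x|\in[0,R]$. If $N=1$ and no symmetry is assumed, let $\ell(t)$ count the zeroes in $[-R,R]$. In both cases $\ell$ is finite and non-increasing. Moreover, if $v$ and $\nabla v$ vanish at a point $(x_0,t_0)$, then $\ell(t_1)>\ell(t_2)$ whenever $t_1<t_0<t_2$.
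\end{lemma}

\subsection{The construction of small periodic solutions in large balls}\label{balls}

Let $\tau=\bar m=1$ and $T=R^{-2}$. Then $u$ solves \eqref{dir} if and only if $v(x,s)=R^{2/(p-1)}u(Rx,s)$ vanishes on $\partial B_1$ and satisfies
$$
T^{-1}v_s-\Delta v=m(s)v^p\quad\hbox{in }B_1\times\R.
$$
Let $\mathcal C$ be the space of continuous radial functions on $\overline{B_1}\times\R$ which are $1$-periodic and vanish on $\partial B_1$, with the supremum norm. For $g\in\mathcal C$, the solution in $\mathcal C$ of $T^{-1}v_s-\Delta v=g$ is
\begin{equation}\label{PT}
P_Tg(s)=T\int_0^\infty e^{T\zeta\Delta}g(s-\zeta)\,d\zeta,
\end{equation}
where $e^{t\Delta}$ is the Dirichlet heat semigroup. If $\bar g=0$, then $\hat g(s)=\int_0^sg$ is periodic, and an integration by parts gives
\begin{equation}\label{parts}
\begin{split}
P_Tg(s)={}&T\int_0^1e^{T\zeta\Delta}g(s-\zeta)\,d\zeta+Te^{T\Delta}\hat g(s-1)\\
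&+T^2\int_1^\infty\Delta e^{T\zeta\Delta}\hat g(s-\zeta)\,d\zeta .
\end{split}
\end{equation}

\begin{lemma}\label{small}
Let $1<p<p_S$. For all large $R$, problem \eqref{dir} has a positive radial $\tau$-periodic solution $\xi_R$, with $\partial_r\xi_R<0$ on $\partial B_R\times\R$ and $\sup\xi_R\le CR^{-2/(p-1)}$.
\end{lemma}

\pf Set $P_0g=(-\Delta)^{-1}\bar g$. The operators $P_T$ and $P_0$ agree on functions independent of $s$. The semigroup is analytic and decays exponentially, so $\|\Delta e^{t\Delta}\|\le Ct^{-3/2}$. Then \eqref{parts} yields $\|P_T-P_0\|\le CT^{1/2}$ for $T\le1$. Therefore the maps $\mathcal F_T(v)=P_T(m\,v_+^p)$ converge to $\mathcal F_0$ as $T\to0$, together with their derivatives, uniformly on bounded subsets of $\mathcal C$.

The positive radial solution $Q$ of $-\Delta Q=Q^p$ in $B_1$, $Q=0$ on $\partial B_1$, is a fixed point of $\mathcal F_0$, and $\mathcal F_0'(Q)$ is compact. If $v=\mathcal F_0'(Q)v$, then $v$ is independent of $s$ and solves $-\Delta v=pQ^{p-1}v$. Being radial, it is a multiple of $\frac2{p-1}Q+rQ'$, which does not vanish at $r=1$. Hence $v=0$. By the implicit function theorem, $\mathcal F_T$ has a fixed point $v_T$ for small $T$, and $v_T\to Q$.

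Multiplying the equation by the negative part of $v_T$ and integrating over a period, we obtain $v_T\ge0$. The strong maximum principle and Hopf's lemma complete the proof. \cqd

\section{Non-existence of positive solutions for $1<p\le p_{sg}$}\label{S3}

Our goal in this section is the following theorem.

\begin{theorem}\label{nonexistence}
Let $1<p\le p_{sg}$.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has no positive periodic solution, of any period.
\item[(ii)] It has no positive bounded radial entire solution. If $N=1$, it has no positive bounded entire solution at all.
\end{itemize}
\end{theorem}

We begin with a lemma on time averages.

\begin{lemma}\label{average}
Let $J$ be a half-line and let $u$ solve \eqref{eq} in $\R^N\times J$. Suppose that, for every $\rho>0$, $u$ lies between two positive constants in $B_\rho\times J$. Then $p>p_{sg}$.
\end{lemma}

\pf Take intervals $J_n\subset J$ of length $n\tau$, at distance at least $1$ from the end point of $J$. Let $W_n(x)$ be the mean of $w=u^{1-p}$ over $J_n$. By the Cauchy--Schwarz inequality, the mean of $|\nabla w|^2/w$ is at least $|\nabla W_n|^2/W_n$. The mean of $w_t$ tends to zero locally uniformly. Thus \eqref{bern} gives
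$$
\Delta W_n-k\frac{|\nabla W_n|^2}{W_n}\ge(p-1)\bar m+o(1).
$$
By \eqref{identity}, the function $V_n=W_n^{-1/(p-1)}$ satisfies $-\Delta V_n\ge(\bar m+o(1))V_n^p$, with $o(1)$ locally uniform.

The $V_n$ are locally bounded above and away from zero, and they are locally equi-Lipschitz by interior gradient estimates. A subsequence converges to a positive continuous $V$ with $-\Delta V\ge\bar mV^p$ in the sense of distributions. By Jensen's inequality a mollification of $V$ satisfies the same inequality, and Lemma \ref{known}(i) applies. \cqd

\medskip

\noindent{\bf Proof of Theorem \ref{nonexistence}:} Item (i) follows from Lemma \ref{average}.

For (ii), let $u$ be a positive bounded entire solution. Lemma \ref{average} and the second inequality in \eqref{harnack} show that $\liminf u(0,t)=0$, both as $t\to+\infty$ and as $t\to-\infty$. By the first inequality in \eqref{harnack} and interior gradient estimates, there are $t_n^\pm\to\pm\infty$ such that
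\begin{equation}\label{tozero}
u(\cdot,t_n^\pm)\to0\quad\hbox{in }C^1_{loc}(\R^N).
\end{equation}

Assume that $u$ is radial and fix a large $R$. Lemma \ref{lap} applies to $v=u-\xi_R$. Since $\xi_R$ is periodic, there is $\delta>0$ such that $\partial_r\xi_R\le-\delta$ for $R-\delta\le r\le R$, and $\xi_R$ is bounded away from zero for $r\le R-\delta$. By \eqref{tozero}, for large $n$ the function $v(\cdot,t_n^\pm)$ is negative in $[0,R-\delta]$, strictly increasing in $[R-\delta,R]$ and positive at $R$. So $\ell(t_n^\pm)=1$, and then $\ell\equiv1$.

Consequently $v$ never has a multiple zero. As $\nabla v(0,t)=0$, the function $v(0,\cdot)$ does not vanish, and it is negative at $t_n^\pm$. Hence
$$
u(0,t)<\xi_R(0,t)\le CR^{-2/(p-1)}\quad\hbox{for all }t.
$$
Letting $R\to\infty$ we reach a contradiction.

If $N=1$ and $u$ is not assumed to be even, we apply the same argument to $u(y+x,t)-\xi_R(x,t)$, $x\in[-R,R]$, for each $y\in\R$. This function has exactly two zeroes at every time, both simple. Fix $t$ and let $x(y)$ be the smaller one. The map $y\mapsto y+x(y)$ is continuous and $|x(y)|\le R$, so it is onto $\R$. Thus every value of $u(\cdot,t)$ is a value of $\xi_R(\cdot,t)$, and we conclude as before. \cqd

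\section{Periodic solutions close to the critical bubble}\label{S4}

In Sections \ref{S4}--\ref{S6} we assume $N\ge3$. Let
$$
U(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2},\qquad Z=\frac{N-2}2U+x\cdot\nabla U .
$$
Then $-\Delta U=U^{p_S}$, $-\Delta Z=p_SU^{p_S-1}Z$, $0<U\le1$ and $|\nabla U|+|Z|+|\nabla Z|\le CU$. For $a>p_{sg}$, an integration by parts gives
\begin{equation}\label{poh}
\int_{\R^N}U^aZ=\Big(\frac{N-2}2-\frac N{a+1}\Big)\int_{\R^N}U^{a+1}.
\end{equation}
This number has the sign of $a-p_S$.

\subsection{A change of unknown}

Let $b$ be a $1$-periodic function with H\"older continuous derivative, let $c,T>0$, and consider \eqref{eq} with
\begin{equation}\label{m}
m(t)=\frac1{p-1}\Big(c+\frac1T\,b'\Big(\frac tT\Big)\Big).
\end{equation}
By \eqref{bern}, $u$ is a solution if and only if $W=u^{1-p}+b(t/T)$ satisfies
\begin{equation}\label{W}
W_t=\Delta W-k\frac{|\nabla W|^2}{W-b(t/T)}-c .
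\end{equation}
We remove the mean of the gradient term by a transformation of Cole--Hopf type. For $W>\max b$ let
$$
H(W)=\int_0^1\frac{ds}{W-b(s)},\qquad \Theta(W)=\int_W^\infty E,
$$
where $E$ is any positive solution of $E'=-kHE$. As $W\to\infty$, $W^kE(W)$ has a positive limit, and hence so does $W^{1/(p-1)}\Theta(W)$. The function $\Theta$ is decreasing. For $v=\Theta(W)$ we have $v_t-\Delta v=-E\,(W_t-\Delta W)+E'|\nabla W|^2$, so \eqref{W} is equivalent to
\begin{equation}\label{v}
v_t-\Delta v=f(v)+G(t/T,v)|\nabla v|^2,
\end{equation}
where
\begin{equation}\label{fG}
f(v)=cE(W),\qquad G(s,v)=\frac k{E(W)}\Big(\frac1{W-b(s)}-H(W)\Big).
\end{equation}
Note that $f(0+)=0$ and that $G(\cdot,v)$ has mean zero. Since $\partial_v=-E^{-1}\partial_W$,
\begin{equation}\label{fprime}
f'(v)=ckH(W),\qquad f''(v)=-ck\frac{H'(W)}{E(W)} .
\end{equation}

\begin{lemma}\label{bounds}
Assume that $\Theta$ takes all values in $(0,2]$ and that, for some $K>0$,
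\begin{equation}\label{K}
W\ge2\max b,\qquad \Theta(W)\le KWE(W),\qquad KW\Theta(W)^{p-1}\ge1
\end{equation}
whenever $\Theta(W)\le2$. Then, for $0<v\le2$,
$$
|f'|+v|f''|\le Cv^{p-1},\qquad |G|+v|G_v|\le C(\osc b)\,v^{p-2},
$$
where $C$ depends only on upper bounds for $K$, $k$ and $c$.

Moreover, let $v$ be a radial $T$-periodic solution of \eqref{v} with $U/2\le v\le2U$. Then $u=(\Theta^{-1}(v)-b(t/T))^{-1/(p-1)}$ is a radial $T$-periodic solution of \eqref{eq}, \eqref{m}, and $u/U$ lies between two positive constants.
\end{lemma}

\pf We have $W-b(s)\ge W/2>0$. So $H\le2/W$ and $|H'|\le4/W^2$, and $D=(W-b(s))^{-1}-H$ satisfies
$$
|D|\le4W^{-2}\osc b,\qquad|D_W|\le16W^{-3}\osc b .
$$
Also $G=kD/E$ and $G_v=-kE^{-2}(kHD+D_W)$. The estimates now follow from \eqref{fprime} and the inequalities $(WE)^{-1}\le K/v$ and $W^{-1}\le Kv^{p-1}$. The last assertion follows from the behaviour of $\Theta$ at infinity. \cqd

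\subsection{Reduction to a sign condition}

Fix $q\in(p_{sg},p_S)$. Then $U^q\le C(1+|x|)^{-\nu}$ with $\nu=q(N-2)>N$.

We consider a family of equations \eqref{v}, with data $T_\sigma>0$, $f_\sigma(v)$ and $G_\sigma(s,v)$ which are jointly continuous in $\sigma\in\Sigma=[\sigma_-,\sigma_+]$, $s\in\R$ and $v\in(0,2]$. We assume that $f_\sigma$ is $C^2$ with $f_\sigma(0+)=0$, and that $G_\sigma$ is $C^1$ and $1$-periodic in $s$ with mean zero. Define
$$
I(\sigma)=\int_{\R^N}f_\sigma(U)Z .
$$

\begin{proposition}\label{reduction}
There are $\eps_0,C_0>0$, depending only on $N$ and $q$, with the following property. Suppose that there are numbers $\eps,T_0\in(0,\eps_0]$, $A\ge1$ and $\eta>0$ such that, for all $\sigma$, $s$ and $v$,
\begin{itemize}
\item[(H1)] $|f_\sigma'-p_Sv^{p_S-1}|\le\eps v^{q-1}$, \ $|f_\sigma''|\le Av^{q-2}$, \ $|G_\sigma|+v|\partial_vG_\sigma|\le\eta v^{q-2}$;
\item[(H2)] $T_\sigma\le T_0$ and $A\eta^2T_0^{1/4}\le\eps^2$;
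\item[(H3)] $I(\sigma_-)<-C_0\eps^2$ and $I(\sigma_+)>C_0\eps^2$.
\end{itemize}
Then, for some $\sigma\in\Sigma$, equation \eqref{v} has a radial $T_\sigma$-periodic solution with $|v-U|\le C_0\eps U\le U/2$.
\end{proposition}

The proof is a reduction of Lyapunov--Schmidt type, and it needs two linear estimates. For continuous functions of $x$, or of $(x,s)$, we put
$$
\|\phi\|=\sup\frac{|\phi|+|\nabla\phi|}{U},\qquad\|g\|_q=\sup\frac{|g|}{U^q},
$$
where the gradient is taken in $x$.

\begin{lemma}\label{linear}
There is $C_1=C_1(N,q)$ such that the following hold.
\begin{itemize}
\item[(i)] There is a linear operator $\mathcal R$, acting on radial functions of $x$, with $\|\mathcal Rg\|\le C_1\|g\|_q$. If $\int gZ=0$, then $\phi=\mathcal Rg$ solves $-\Delta\phi-p_SU^{p_S-1}\phi=g$.
\item[(ii)] Let $g(x,s)$ be radial and $1$-periodic with $\bar g=0$. Let $\psi=S_Tg$ be given by the right-hand side of \eqref{PT}, with the heat semigroup of $\R^N$. Then $\psi$ is radial and $1$-periodic, $\bar\psi=0$, $T^{-1}\psi_s-\Delta\psi=g$, and $\|\psi\|\le C_1T^{1/4}\|g\|_q$.
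\end{itemize}
\end{lemma}

\pf (i) Let $Y(r)$ solve the homogeneous radial equation with $r^{N-1}(ZY'-Z'Y)=1$. As $r\to0$, $Y=O(r^{2-N})$ and $Y'=O(r^{1-N})$. Since $U^{p_S-1}=O(r^{-4})$, both $Y$ and $Y'$ are bounded for $r\ge1$. Subtract from $g$ the multiple of $U^{p_S-1}Z$ that makes the difference $g_0$ orthogonal to $Z$. Then $\|g_0\|_q\le C\|g\|_q$. Set
$$
\mathcal Rg(r)=Z(r)\int_0^rg_0Y\rho^{N-1}d\rho-Y(r)\int_0^rg_0Z\rho^{N-1}d\rho .
$$
The first integral is bounded by $C\|g\|_q$. For $r\ge1$ the second one equals $-\int_r^\infty g_0Z\rho^{N-1}d\rho=O(r^{2-\nu})\|g\|_q$, and for $r\le1$ it is $O(r^N)\|g\|_q$. The derivative of $\mathcal Rg$ is given by the same formula, with $Z'$ and $Y'$ in front of the integrals. This proves the estimate.

(ii) The integral converges absolutely, because $N\ge3$ and $U^q\in L^1\cap L^\infty$. Only the estimate requires proof. For $i,j\in\{0,1\}$ the heat kernel $\Gamma$ satisfies
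$$
|\nabla^j\Delta^i\Gamma(x,t)|\le Ct^{-i}(t+|x|^2)^{-\frac{N+j}2}\le Ct^{-i-\frac34}|x|^{\frac32-N-j}.
$$
Formula \eqref{parts} holds in $\R^N$ as well, and $|\hat g|\le\|g\|_qU^q$. Estimating its three terms we get
\begin{align*}
|\nabla^j\psi(x,s)|&\le CT^{1/4}\|g\|_q\int_{\R^N}|x-y|^{\frac32-N-j}U(y)^q\,dy\\
&\le CT^{1/4}\|g\|_q(1+|x|)^{\frac32-N-j},
\end{align*}
since $0<N+j-\frac32<N<\nu$. The last power is at most $CU(x)$. \cqd

\medskip

\noindent{\bf Proof of Proposition \ref{reduction}:} We work with the variable $s=t/T_\sigma$ and omit the index $\sigma$ in $f$ and $G$. Let $\delta=C_2\eta T_0^{1/4}$, where $C_2=C_2(N,q)$ is chosen below. By (H2), $\delta\le C_2T_0^{1/8}\eps$. So, if $\eps_0$ is small, we have $\delta\le\min\{\eps,\eta\}$.

Let $\mathcal X$ be the set of triples $(\phi,\psi,\sigma)$ such that
\begin{itemize}
\item $\phi(x)$ is radial and $\|\phi\|\le2C_1\eps$;
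\item $\psi(x,s)$ is radial and $1$-periodic, $\bar\psi=0$ and $\|\psi\|\le\delta$;
\item $\sigma\in\Sigma$.
\end{itemize}
For such a triple put $v=U+\phi+\psi$. Then $\|v-U\|\le(2C_1+1)\eps\le1/2$ if $\eps_0$ is small. Define
$$
F=f(v)+G(s,v)|\nabla v|^2,\qquad g=\bar F-U^{p_S}-p_SU^{p_S-1}\phi,
$$
$$
\mathcal T(\phi,\psi,\sigma)=\Big(\mathcal Rg,\ S_{T_\sigma}(F-\bar F),\ \pi\Big(\sigma-\int gZ\Big)\Big),
$$
where $\pi:\R\to\Sigma$ is the nearest point projection.

\emph{The oscillating part.} By (H1), $|f'(v)|\le Cv^{q-1}$, and so $\|F-f(U+\phi)\|_q\le C(\delta+\eta)$. As $\delta\le\eta$, it follows that $\|F-\bar F\|_q\le C_3\eta$, with $C_3=C_3(N,q)$ independent of $C_2$. We choose $C_2=C_1C_3$. Then Lemma \ref{linear}(ii) gives $\|S_{T_\sigma}(F-\bar F)\|\le\delta$.

\emph{The mean part.} Let $v_0=U+\phi$. By (H1),
$$
F=f(v_0)+f'(v_0)\psi+G(s,v_0)|\nabla v_0|^2+O(A\delta^2+\eta\delta)\,U^q .
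$$
The second and third terms have mean zero, and $A\delta^2+\eta\delta\le C\eps^2$ by (H2). Hence $\bar F=f(v_0)+O(\eps^2)U^q$.

Write $f(v)=v^{p_S}+h(v)$, so that $|h'|\le\eps v^{q-1}$ and $|h|\le\eps v^q$. Then
$$
f(v_0)=U^{p_S}+p_SU^{p_S-1}\phi+h(U)+O(\eps^2)U^q,
$$
and therefore $g=h(U)+O(\eps^2)U^q$. For small $\eps_0$ we obtain $\|g\|_q\le2\eps$, so that $\|\mathcal Rg\|\le2C_1\eps$. Thus $\mathcal T(\mathcal X)\subset\mathcal X$. Since $\int U^{p_S}Z=0$, we also have
\begin{equation}\label{error}
\Big|\int gZ-I(\sigma)\Big|\le C_0\eps^2
\end{equation}
for some $C_0=C_0(N,q)\ge2C_1+1$. We reduce $\eps_0$ so that $C_0\eps_0\le1/2$.

\emph{The fixed point.} Endow the pairs $(\phi,\psi)$ with the topology of locally uniform convergence of the functions and their gradients. Then $\mathcal X$ is a closed convex subset of a Fr\'echet space. The first two components of $\mathcal T$ are uniformly bounded solutions of Poisson and heat equations with uniformly bounded right-hand sides, and $T_\sigma$ stays in a compact subset of $(0,\infty)$. By interior $L^r$ estimates, they and their gradients are locally equicontinuous. So $\mathcal T(\mathcal X)$ is relatively compact.

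Along a convergent sequence in $\mathcal X$, the functions $F$ converge locally uniformly and are bounded by a fixed multiple of $U^q$. By dominated convergence in the formulas for $\mathcal R$ and $S_T$, their images converge pointwise, and by compactness they converge in $\mathcal X$. Hence $\mathcal T$ is continuous, and it has a fixed point by the Schauder--Tychonoff theorem.

At the fixed point $\sigma\ne\sigma_-$, for otherwise (H3) and \eqref{error} would give $\int gZ<0$ and $\pi(\sigma-\int gZ)>\sigma$. Similarly $\sigma\ne\sigma_+$. So $\sigma$ is interior to $\Sigma$, which forces $\int gZ=0$. By Lemma \ref{linear},
$$
-\Delta(U+\phi)=\bar F,\qquad T_\sigma^{-1}\psi_s-\Delta\psi=F-\bar F .
$$
Adding these equations we see that $v(x,t/T_\sigma)$ solves \eqref{v}. It is classical by Schauder estimates. \cqd

\section{The failure of the Liouville theorem for $p>p_{sg}$}\label{S5}

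We now show that the range of exponents in Theorem \ref{nonexistence} is optimal.

\begin{theorem}\label{sharp}
Let $N\ge3$ and $p>p_{sg}$. There is a periodic $m\in C^\infty(\R)$, with $\bar m>0$, for which \eqref{eq} has a positive, bounded, radial solution with the same period as $m$. If $p<p_S$, this solution lies between two positive multiples of $(1+|x|)^{2-N}$.
\end{theorem}

We will take $b$ equal to zero during a fraction $\theta$ of the period and very negative during the rest. The gradient term in \eqref{W} then acts only during the first part. In effect $k$ is replaced by $\theta k$, and $\theta$ can be adjusted to make the equation critical.

\medskip

\pf If $p\ge p_S$ we take $m\equiv1$ and a stationary solution. Let $p<p_S$ and fix $q\in(p_{sg},p)$. Let $\Sigma=[p_S-\delta,p_S+\delta]$, where $0<\delta<\min\{1,p_S-p\}$. For $\sigma\in\Sigma$ put
$$
k_\sigma=\frac\sigma{\sigma-1}\in(1,k),\qquad\theta=\frac{k_\sigma}k\in(0,1),\qquad c=\sigma-1 .
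$$
Let $\chi(s)=\exp(-(s(1-s))^{-1/2})$ for $0<s<1$. This function is flat at both end points, and $\log\chi$ is integrable. For $L\ge1$ define a smooth $1$-periodic function by
$$
b(s)=0\ \hbox{ in }[0,\theta],\qquad b(s)=-L\chi\Big(\frac{s-\theta}{1-\theta}\Big)\ \hbox{ in }(\theta,1).
$$
It depends continuously on $\sigma$, $\max b=0$ and $\osc b\le L$. For $W>0$,
$$
kH(W)=\frac{k_\sigma}W+(k-k_\sigma)\int_0^1\frac{ds}{W+L\chi(s)},
$$
and we may take
$$
E(W)=(k_\sigma-1)W^{-k_\sigma}\exp\Big(-(k-k_\sigma)\int_0^1\log\Big(1+\frac W{L\chi(s)}\Big)ds\Big).
$$

Let us check \eqref{K} with $K$ independent of $\sigma$ and $L$. Since $k_\sigma\le kWH\le k$, the function $W^{k_\sigma}E$ is non-increasing and $W^kE$ is non-decreasing. Hence
\begin{equation}\label{sandwich}
\frac{WE(W)}{k-1}\le\Theta(W)\le\frac{WE(W)}{k_\sigma-1}.
\end{equation}
For $W\le1$ and $L\ge1$ the exponential factor in $E$ is bounded away from zero. So $\Theta(W)\ge c_1W^{1-k_\sigma}$ there, with $c_1>0$ independent of $\sigma$ and $L$. In particular $\Theta$ takes all positive values, and $\Theta(W)\le2$ implies $W\ge W_0$, for some $W_0\in(0,1]$ independent of $\sigma$ and $L$. For $W\ge W_0$ we have $E(W)\ge W_0^kE(W_0)W^{-k}$, and \eqref{sandwich} gives $\Theta(W)\ge c_2W^{-1/(p-1)}$. This proves \eqref{K}. By Lemma \ref{bounds},
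\begin{equation}\label{unif}
|f_\sigma'|+v|f_\sigma''|\le Cv^{p-1},\qquad|G_\sigma|+v|\partial_vG_\sigma|\le CLv^{p-2},
\end{equation}
with $C$ independent of $\sigma$ and $L$.

As $L\to\infty$, dominated convergence gives $\Theta(W)\to W^{-1/(\sigma-1)}$ and $kH(W)\to k_\sigma/W$, uniformly for $\sigma\in\Sigma$ and $W$ in compact subsets of $(0,\infty)$. By \eqref{fprime}, $f_\sigma'(v)\to\sigma v^{\sigma-1}$ uniformly for $\sigma\in\Sigma$ and $v$ in compact subsets of $(0,2]$. Near $v=0$ we use \eqref{unif} and $\sigma>p>q$. We conclude that
$$
\omega(L):=\sup_{\sigma\in\Sigma,\ 0<v\le2}v^{1-q}\,|f_\sigma'(v)-\sigma v^{\sigma-1}|\longrightarrow0\quad\hbox{as }L\to\infty .
$$
In particular $|I(\sigma)-\int U^\sigma Z|\le\omega(L)\int U^q|Z|$.

There are $C_*,c_*>0$, independent of $\delta$, such that
$$
|\sigma v^{\sigma-1}-p_Sv^{p_S-1}|\le C_*\delta v^{q-1}\ \hbox{ for }0<v\le2,\qquad\pm\int U^{p_S\pm\delta}Z\ge c_*\delta .
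$$
The second inequality follows from \eqref{poh}. We now choose the constants in this order.
\begin{enumerate}
\item Fix $\delta$ so small that $\eps=2C_*\delta$ satisfies $\eps\le\eps_0$ and $C_0\eps^2<c_*\delta/2$.
\item Fix $L$ so large that $\omega(L)\le C_*\delta$ and $\omega(L)\int U^q|Z|\le c_*\delta/2$. Then (H3) holds, and by \eqref{unif} so does (H1), for suitable $A$ and $\eta$.
\item Take $T_\sigma=T_0\le\eps_0$ so small that (H2) holds.
\end{enumerate}
Proposition \ref{reduction} and Lemma \ref{bounds} give the solution. The coefficient \eqref{m} is smooth and has mean $c/(p-1)>0$. \cqd

\section{Arbitrary non-constant coefficients, for $p$ close to $p_S$}\label{S6}

The coefficient constructed above changes sign. Near the Sobolev exponent no special choice is needed.

\begin{theorem}\label{every}
Let $N\ge3$ and let $m$ be non-constant. There is $p_m<p_S$ such that, for every $p\in(p_m,p_S)$, equation \eqref{eq} has a positive, bounded, radial, $\tau$-periodic solution $\xi_\infty$.

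More precisely, normalize $\bar m=1$ and let $M$ be the primitive of $m-1$ with mean zero. Then, as $p\to p_S$,
$$
\xi_\infty(x,t)=(1+o(1))\,\lambda^{\frac2{p-1}}U(\lambda x)\quad\hbox{uniformly in }\R^N\times\R,
$$
where
$$
\lambda^4\,\overline{M^2}=(\kappa_N+o(1))(p_S-p),\qquad\kappa_N=\frac{(N-2)^3(N+1)(N+3)}{4N(N+2)} .
$$
\end{theorem}

\pf By scaling we may assume $\tau=\bar m=1$. Let $\mu=\overline{M^2}>0$ and $d=p_S-p$, and fix $q\in(p_{sg},p_S)$. All constants below are independent of $d$, which is taken small. Put
$$
\sigma_*=\frac{\kappa_N}\mu,\qquad\Sigma=[\sigma_*-d^{1/10},\sigma_*+d^{1/10}],\qquad T=T_\sigma=(\sigma d)^{1/2}.
$$
We take $c=p-1$ and $b=(p-1)TM$, so that the coefficient \eqref{m} is $m(t/T)$. We also take
$$
E(W)=\frac1{p-1}\exp\Big(-k\int_0^1\log(W-b(s))\,ds\Big).
$$
Let $\beta=\overline{b^2}=(p-1)^2\mu T^2$. Since $\bar b=0$ and $(p-1)(k-1)=1$, we have, uniformly for $W\ge4^{1-p}$,
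\begin{align*}
H(W)&=W^{-1}\big(1+\beta W^{-2}+O(T^3W^{-3})\big),\\
E(W)&=(k-1)W^{-k}\Big(1+\frac{k\beta}2W^{-2}+O(T^3W^{-3})\Big),\\
\Theta(W)&=W^{1-k}\Big(1+\frac{k(k-1)\beta}{2(k+1)}W^{-2}+O(T^3W^{-3})\Big).
\end{align*}
In particular $\Theta(4^{1-p})>2$, and the hypotheses of Lemma \ref{bounds} hold with a fixed $K$.

For $v=\Theta(W)$ the last expansion reads
$$
W^{-1}=v^{p-1}\Big(1-\frac{p\beta}{2(2p-1)}v^{2p-2}+O(T^3)\Big),
$$
where we used $k/(k+1)=p/(2p-1)$. By \eqref{fprime}, $f_\sigma'=pH$. Therefore, for $0<v\le2$,
\begin{equation}\label{expand}
\begin{split}
f_\sigma'(v)&=pv^{p-1}+\frac{p(3p-2)\beta}{2(2p-1)}v^{3p-3}+O(T^3v^{p-1}),\\
f_\sigma(v)&=v^p+\frac{p\beta}{2(2p-1)}v^{3p-2}+O(T^3v^p).
\end{split}
\end{equation}
The second term of $f_\sigma$ is supercritical, and its coefficient is positive because $m$ is not constant.

Next we compute $I(\sigma)$. Let $I_0=\int U^{p_S+1}$. By \eqref{poh},
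$$
\int U^pZ=-\frac{(N-2)^2}{4N}I_0\,d+O(d^2),\qquad\int U^{3p_S-2}Z=\frac{2(N-2)}{N+4}\int U^{3p_S-1}.
$$
In terms of $\rho^2=|x|^2/(N(N-2))$ we have $U^{p_S+1}=(1+\rho^2)^{-N}$ and $U^{3p_S-1}=(1+\rho^2)^{-N-4}$. Euler's beta integral gives
$$
\int U^{3p_S-1}=\frac{(N+4)(N+6)}{16(N+1)(N+3)}\,I_0 .
$$
Moreover,
$$
\frac{p\beta}{2(2p-1)}=\frac{8(N+2)}{(N+6)(N-2)^2}\,\mu\sigma d+O(d^2).
$$
Substituting in \eqref{expand} we obtain
\begin{align*}
I(\sigma)&=\Big(\frac{(N+2)\mu\sigma}{(N-2)(N+1)(N+3)}-\frac{(N-2)^2}{4N}\Big)I_0\,d+O(d^{3/2})\\
&=\frac{(N-2)^2}{4N}\Big(\frac\sigma{\sigma_*}-1\Big)I_0\,d+O(d^{3/2}).
\end{align*}
Hence $\pm I(\sigma_\pm)\ge c_1d^{11/10}$ for some $c_1>0$.

We apply Proposition \ref{reduction} with $\eps=d^{5/9}$ and $T_0=(\sigma_+d)^{1/2}$. By \eqref{expand}, $|f_\sigma'-p_Sv^{p_S-1}|\le Cd\,v^{q-1}$. Together with Lemma \ref{bounds}, this gives (H1) with $A=C$ and $\eta=Cd^{1/2}$. Then $A\eta^2T_0^{1/4}\le Cd^{9/8}$, while $\eps^2=d^{10/9}$. Since $\frac{11}{10}<\frac{10}9<\frac98$, both (H2) and (H3) hold for small $d$.

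We obtain $\sigma\in\Sigma$ and a radial $T$-periodic solution $v=(1+O(\eps))U$ of \eqref{v}. The corresponding solution $u$ of $u_t=\Delta u+m(t/T)u^p$ satisfies $u=(1+O(T))v$. Finally, with $\lambda=T^{1/2}$, the function
$$
\xi_\infty(x,t)=\lambda^{\frac2{p-1}}u(\lambda x,\lambda^2t)
$$
is a $1$-periodic solution of \eqref{eq}, and $\lambda^4\mu=\sigma\mu d=(\kappa_N+o(1))d$. \cqd

\section{Non-uniqueness of positive periodic solutions in balls}\label{S7}

By the lap number property, the solution $\xi_\infty$ separates the periodic solutions of \eqref{dir} into two classes. We show that both are non-empty when $R$ is large.

\begin{theorem}\label{two}
Let $N\ge3$, let $m$ be positive and non-constant, and let $p\in(p_m,p_S)$. For all large $R$, problem \eqref{dir} has at least two positive radial $\tau$-periodic solutions.
\end{theorem}

\pf We assume $\tau=\bar m=1$ and use the notation of Section \ref{balls}. Let $\mathcal K\subset\mathcal C$ be the cone of non-negative functions which are non-increasing in $|x|$. The heat semigroup preserves these properties and $m>0$, so $\mathcal F_T(\mathcal K)\subset\mathcal K$. The map $(T,v)\mapsto\mathcal F_T(v)$ is completely continuous for $T$ in compact subsets of $(0,\infty)$. Its non-zero fixed points in $\mathcal K$ correspond to positive periodic solutions of \eqref{dir} with $R=T^{-1/2}$. We use the fixed point index in $\mathcal K$ (see \cite[Section 11]{Am}).

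\medskip

\emph{Step 1. There is $c_0>0$, independent of $T$, such that every non-zero solution $v\in\mathcal K$ of $v=\vartheta\mathcal F_T(v)$, $0\le\vartheta\le1$, satisfies $v(0,s)>c_0$ for all $s$.}

Let $(\mu_2,\varphi_2)$ be the first Dirichlet eigenpair of $-\Delta$ in $B_2$, with $\max\varphi_2=1$. Let $\delta^{p-1}\max m=\mu_2/2$ and $c_0=\delta\min_{\overline{B_1}}\varphi_2$. For $s\ge s_0$, the function $\delta e^{-\mu_2T(s-s_0)/2}\varphi_2$ is a supersolution. If $v(0,s_0)\le c_0$, comparison shows that $v\to0$ as $s\to\infty$. By periodicity $v=0$.

\medskip

\emph{Step 2. Let $(\mu_1,\varphi_1)$ be the first Dirichlet eigenpair in $B_1$, with $\int\varphi_1=1$. For $T$ in a compact subset of $(0,\infty)$, the solutions $(v,\Lambda)\in\mathcal K\times[0,\infty)$ of $v=P_T(mv^p+\Lambda\varphi_1)$ form a bounded set.}

At a maximum point of the periodic function $y(s)=\int v\varphi_1$, Jensen's inequality gives $\mu_1y\ge y^p\min m+\Lambda\int\varphi_1^2$. So $\Lambda$ is bounded. Suppose that $a_n=\max v_n=v_n(0,s_n)\to\infty$, with $s_n\to s_\infty$, and let $\rho_n=a_n^{-(p-1)/2}$. By interior estimates, a subsequence of
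$$
a_n^{-1}v_n(\rho_nx,\ s_n+\rho_n^2t/T_n)
$$
converges locally uniformly to a bounded, non-negative, radial entire solution of $u_t=\Delta u+m(s_\infty)u^p$ with $u(0,0)=1$. It is positive by the strong maximum principle and forward uniqueness. This contradicts Lemma \ref{known}(ii).

\medskip

By Step 1, the index of $\mathcal F_T$ on a small ball of $\mathcal K$ centred at $0$ is $1$. By Step 2, its index on a large ball is $0$. Thus the set of non-zero fixed points has index $-1$.

\medskip

\emph{Step 3.} Let $a=\xi_\infty(0,0)$ and let $u$ be a positive radial $1$-periodic solution of \eqref{dir}, for any $R$. The lap number of $\xi_\infty-u$ is periodic and non-increasing, hence constant. By Lemma \ref{lap} this difference has no multiple zeroes, and so $u(0,0)\ne a$.

Given $R_2>0$, choose $R_1<R_2$ with $aR_1^{2/(p-1)}<c_0$. Let $C$ be a strict bound given by Step 2 for $T\in[R_2^{-2},R_1^{-2}]$. For $R\in[R_1,R_2]$ set
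$$
\mathcal O_R=\big\{v\in\mathcal K:\ v(0,0)>aR^{2/(p-1)},\ \sup v<C\big\}.
$$
We have just seen that $\mathcal F_{R^{-2}}$ has no fixed point on the relative boundary of $\mathcal O_R$. By the general homotopy invariance of the index, its index on $\mathcal O_R$ does not depend on $R$. For $R=R_1$ this set contains all the non-zero fixed points, by Step 1. So the index equals $-1$.

Therefore, for every $R>0$, problem \eqref{dir} has a positive radial periodic solution with $u(0,0)>a$. For large $R$ it differs from the solution $\xi_R$ of Lemma \ref{small}, since $\sup\xi_R\to0$. \cqd

\section{Final comments and further problems}\label{comments}

Theorems \ref{nonexistence} and \ref{sharp} identify $p_{sg}$ as the exact Liouville exponent for the class of periodic coefficients with positive mean. This holds both for periodic solutions, without any symmetry or growth assumption, and for bounded radial entire solutions. Theorem \ref{every}, together with \cite{Q21}, shows that for $N\ge3$ a periodic coefficient with positive mean obeys the Liouville theorem for all $p<p_S$ if and only if it is constant. The solutions that we have found are global and do not decay in time. So the universal estimate $u\le Ct^{-1/(p-1)}$, valid for all positive global solutions of the subcritical autonomous equation, is also lost under arbitrarily small periodic perturbations of the coefficient.

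Two questions are not settled by our arguments. First, for $N\ge2$ the lap number restricts Theorem \ref{nonexistence}(ii) to radial solutions. Second, let $N\ge3$ and let $p_+$ be the infimum of the exponents for which \eqref{eq} has a positive periodic solution with some \emph{positive} periodic $m$. We have proved only that $p_{sg}\le p_+<p_S$.

\begin{conjecture}
We expect that
\begin{enumerate}
\item for $1<p\le p_{sg}$, equation \eqref{eq} has no positive bounded entire solution, radial or not;
\item for $N\ge3$, the exponent $p_+$ is strictly larger than $p_{sg}$.
\end{enumerate}
\end{conjecture}

\end{document}
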